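\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cav}[1]{\langle #1\rangle_{\rm c}}
\begin{document}

\title{Arbitrary excitonic spectra of solids from a static kernel of
time-dependent density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which spectra of an insulator can be obtained from a {\em static}
exchange-correlation kernel $f_{xc}$. For an infinite crystal with a smooth local
Kohn-Sham potential and all bands included, we prove that {\em every} macroscopic
dielectric function that does not exceed the $f$-sum rule is reproduced to
arbitrary accuracy. This includes series of bound excitons and an optical gap
larger than the Kohn-Sham one. The kernel is explicit and stable, and its rank
grows only as the logarithm of the inverse error. No invertibility of pair
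densities, equality of orbitals or scissor shift is assumed. We also give a
necessary and sufficient condition for static kernels to reproduce the full
{\em microscopic} response matrix, and show that it fails when the continuum edge
is raised.
\end{abstract}

\maketitle

The optical spectra of semiconductors and insulators are shaped by two many-body
effects. The self-energy widens the Kohn-Sham (KS) gap, and the electron-hole
attraction redistributes oscillator strength and binds excitons. Both are well
described by the Bethe-Salpeter equation (BSE) on top of a quasiparticle band
structure \cite{ORR}. In time-dependent density functional theory (TDDFT)
\cite{RG} both must be carried by one two-point function, the
exchange-correlation kernel $f_{xc}$. Most kernels in use are static, so it is
important to know how much a static kernel can do.

Reining, Olevano, Rubio and Onida \cite{RORO} showed that a static nonlocal kernel
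yields the BSE spectrum under three conditions. The transitions must be limited to
a finite set, the matrix of their pair densities must be invertible, and the KS
and quasiparticle orbitals must coincide. They gave a model in which the inversion
is impossible, and argued that a complete basis calls for a frequency-dependent
kernel. Sottile, Olevano and Reining \cite{SOR} then found numerically, for Si and
SiC, that frequency dependence can be traded for spatial degrees of freedom. That
work and the related kernels of Refs.~\cite{NQ} reach the accuracy of the BSE, but
in practice they start from quasiparticle energies, and they are dynamical in
general.

The simple static kernels that descend from the $-\alpha/q^2$ tail of
Ref.~\cite{RORO} are more limited \cite{LRC}. None of those tested in
Ref.~\cite{BU} gives both good spectra and good binding energies across materials,
and a model study of static kernels never found more than two bound excitons
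\cite{YLU}. The excitonic Rydberg series and the opening of the gap are commonly
counted among the effects that require memory \cite{BU,YLU,Maitra}. To our
knowledge, the set of spectra accessible to static kernels has not been determined.

In this work we determine it. We construct a static kernel of finite rank which,
used with the unshifted KS response of the infinite crystal, approximates any
macroscopic dielectric function compatible with the $f$-sum rule. The error is
bounded in Eq.~(\ref{main}), and none of the three conditions above is needed. We
then characterize, in Eq.~(\ref{crit}), the microscopic response matrices that
static kernels can approximate. It follows that raising the continuum edge does
require memory if the whole matrix is to be correct.

We first fix the setting, in atomic units. The KS Hamiltonian is
$h=-\nabla^2/2+V$, with $V$ real, local, periodic and smooth. Its lowest bands are
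doubly occupied and separated from the others by a gap. The density $n({\bf r})$
is strictly positive, because the lowest orbital has no nodes. We write
$\cav{\cdot}$ for cell averages, $\bar n=\cav{n}$, $\omega_p^2=4\pi\bar n$ and
$z=\omega^2$. The letter $C$ denotes constants that depend only on the KS ground
state.

Transition space consists of all arrays $\xi_{cv}({\bf k})$ of finite norm,
$\|\xi\|^2=2\int\frac{d{\bf k}}{(2\pi)^3}\sum_{cv}|\xi_{cv}({\bf k})|^2$. The
operator $D$ multiplies $\xi_{cv}({\bf k})$ by
$\epsilon_{c{\bf k}}-\epsilon_{v{\bf k}}$, so that $D\ge\Delta>0$, the direct KS
gap. If $\{O\}$ is the array $\langle c{\bf k}|O|v{\bf k}\rangle$, then
$D\{O\}=\{[h,O]\}$. For ${\bf q}\to0$ along $x$, a potential $e^{iqx}(a/iq+w)$,
with $w$ periodic and of zero mean, acts as $u=ax+w$, where
$\{x\}=-D^{-1}\{\partial_x\}$. By time-reversal symmetry, the KS response and its
$f$-sum rule read
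\begin{equation}
\cav{u^*\chi^{(0)}u'}=\Big\langle\{u\}\Big|\frac{2D}{z-D^2}\Big|\{u'\}\Big\rangle,
\qquad
\big\|(2D)^{1/2}\{u\}\big\|^2=\cav{n|\nabla u|^2}.
\label{fsum}
\end{equation}
We therefore {\em identify a potential $u$ with the vector $(2D)^{1/2}\{u\}$}. The
potentials then form a closed subspace ${\cal U}$ of transition space, with
orthogonal projector $\Pi$. Since $n$ is bounded above and below, $\|u\|^2$ is
equivalent to $|a|^2+\cav{|\nabla w|^2}$, and in particular $\|w\|\le C\|u\|$. A
state $\xi$ carries the density $\rho$ defined by
$\cav{u^*\rho}=\langle u|\xi\rangle$, so $\Pi\xi$ represents its density.

A static kernel is a bounded Hermitian operator on ${\cal U}$, extended by zero to
the orthogonal complement. A term $|u\rangle\langle u'|$ stands for the matrix
$u({\bf G})u'^*({\bf G}')$, with $u({\bf 0})=a/iq$. The class thus contains every
finite Hermitian matrix in ${\bf G},{\bf G}'$ with a $1/q^2$ head and $1/q$ wings.
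It also contains $\bar v\ge0$, the Coulomb interaction without its ${\bf G}=0$
term. Put $K=\bar v+f_{xc}$ and
\begin{equation}
A_0=D^2,\qquad A_1=A_0+\bar v,\qquad A=A_0+K .
\end{equation}
The Dyson equation $\bar\chi=\chi^{(0)}+\chi^{(0)}K\bar\chi$ is solved in Casida's
form \cite{Casida},
\begin{equation}
P_0(z)\equiv-\chi^{(0)}=\Pi(A_0-z)^{-1}\Pi,\qquad
P(z)\equiv-\bar\chi=\Pi(A-z)^{-1}\Pi .
\end{equation}
With the unit vector $e=x/\sqrt{\bar n}$, the macroscopic dielectric function
$1-\lim v(q)\bar\chi_{00}$ is
\begin{equation}
\varepsilon_{\rm M}(\omega)=1+\omega_p^2\,\langle e|(A-z)^{-1}|e\rangle .
\label{eps}
\end{equation}
We call the kernel stable if $A\ge0$, so that no excitation energy is imaginary.

By the spectral theorem and Helly's selection theorem, stable static kernels and
their limits can only give functions of the form
\begin{equation}
\varepsilon_{\rm t}(\omega)=1+\omega_p^2\int_0^\infty\frac{d\mu(s)}{s-\omega^2},
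\qquad d\mu\ge0,\quad\int d\mu\le1 .
\label{target}
\end{equation}
We take an arbitrary such function as the target, for now without weight at $s=0$.
It may be the exact spectrum, or a BSE spectrum calculated with any quasiparticle
energies and orbitals \cite{overshoot}.

The difficulty is that the kernel changes only the block $\Pi A\Pi$. A density
oscillation normally decays into states orthogonal to ${\cal U}$, through a
coupling that no kernel can alter. We use two kinds of motion that escape this
decay. The first is the rigid translation of all electrons, familiar from the
harmonic potential theorem \cite{HPT}. From $[h,\partial_x]=-\partial_xV$ we have
$D^2\{x\}=\{\partial_xV\}$, that is,
\begin{equation}
A_0\,x=\partial_xV\in{\cal U}.
\label{kohn}
\end{equation}
The restoring force on the state created by light is thus itself a potential, and
a kernel can cancel it.

The second kind is a density wave of short wavelength. Let $\Lambda=-\nabla^2/2$
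act on periodic potentials, and put
$|w|_m^2=\sum_{{\bf G}\ne0}|{\bf G}|^{2m}|w_{\bf G}|^2$, so that $|w|_1$ is
equivalent to $\|w\|$. We work with finite Fourier sums and extend the bounds by
continuity. Say that a map $X$ has order $m$ if $Xw$ is a finite sum of arrays
$\{(bw)\,O\}$. Here $b$ multiplies $w_{\bf G}$ by a number bounded by a constant
times $|{\bf G}|^m$, and $O$ is a differential operator with smooth periodic
coefficients. The valence orbitals and all their derivatives are bounded uniformly
in ${\bf k}$, so Bessel's inequality gives $\|Xw\|\le C_X|w|_m$. The identity
$[h,wO]=(\Lambda w)O-(\nabla w\cdot\nabla)O+w[h,O]$ shows that
\begin{equation}
DX=X\Lambda+X',\qquad X'\ \text{of order}\ m+1 .
\label{comm}
\end{equation}
For an integer $l\ge1$ it follows that
$D^{-l}X=D^{1-l}X\Lambda^{-1}-D^{-l}X'\Lambda^{-1}$. The last term has the form of
the left-hand side with the order lowered by one. Repeat this step $2l$ times, use
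$D\ge\Delta$ for the remainder, and use induction on $l$ for the other terms. The
result is $\|D^{-l}Xw\|\le C_{X,l}|w|_{m-2l}$. Half-integer powers follow from
$\|D^{-l-1/2}\xi\|^2\le\|D^{-l}\xi\|\,\|D^{-l-1}\xi\|$. Hence, if $w$ contains
only wave vectors $|{\bf G}|\ge G_0$ and $m\le 2l+1$,
\begin{equation}
\|D^{-l-1/2}Xw\|\le C_{X,l}\,G_0^{\,m-2l-2}\,\|w\|\qquad(l=0,1,2,\dots).
\label{order}
\end{equation}
Applying Eq.~(\ref{comm}) twice gives $(D^2-z)\{w\}=\{\Lambda^2w\}+X_zw$, with
$X_z$ of order 3. For $z\notin[\Delta^2,\infty)$ define
\begin{equation}
E_zw\equiv(A_0-z)^{-1}\Lambda^2w-w=-(2D)^{1/2}(D^2-z)^{-1}X_zw .
\label{Edef}
\end{equation}
Equation (\ref{order}) then yields, for the same $w$,
\begin{equation}
\|E_zw\|\le\frac{C_z}{G_0}\|w\|,\qquad
\|D^{-1}E_0w\|\le\frac{C}{G_0^3}\|w\|,\qquad
\|D^{-1}w\|\le\frac{C}{G_0^2}\|w\| .
\label{est}
\end{equation}
So the state $w+E_0w$ is almost a potential, and its restoring force
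$A_0(w+E_0w)=\Lambda^2w$ is exactly one.

We can now build the kernel. Choose any $N-1$ linearly independent waves
$\cos{\bf G}_j\cdot{\bf r}$ with $|{\bf G}_j|\ge G_0$, and let ${\cal V}$ be
spanned by them and by $e$. To $u=ax+w\in{\cal V}$ assign the state
$\tilde u=u+E_0w$. By Eq.~(\ref{est}) there is a $G_*$, independent of $N$, such
that $\|\tilde u-u\|\le\|u\|/2$ for $G_0\ge G_*$. The states $\tilde u$ then form
a space ${\cal S}$ of dimension $N$ that contains $e$. Its projector
$\Pi_{\cal S}$ obeys $\|\Pi_{\cal S}u\|\ge\|u\|/2$ on ${\cal V}$, and hence maps
${\cal V}$ one-to-one onto ${\cal S}$.

Take an orthonormal basis $\psi_1=e,\psi_2,\dots,\psi_N$ of ${\cal S}$, and define
$u_j\in{\cal V}$ by $\Pi_{\cal S}u_j=\psi_j$. Then $u_1=e$, and by time-reversal
symmetry all $u_j$ can be chosen real. Let $\Psi$ and $U$ have the columns
$\psi_j$ and $u_j$, and put
\begin{equation}
Z=U-\Psi,\qquad W=A_1\Psi,\qquad M=\Psi^\dagger A_1\Psi>0 .
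\end{equation}
We have $\Psi^\dagger Z=0$, $U^\dagger\Psi=1$ and $\|U\|\le2$. By
Eqs.~(\ref{kohn}) and (\ref{Edef}), the columns $W_j$ are periodic potentials. For
a real symmetric $N\times N$ matrix $J>0$, the kernel is
\begin{equation}
f_{xc}=UJU^\dagger-WM^{-1}W^\dagger ,
\label{kernel}
\end{equation}
or, in reciprocal space,
\begin{equation}
f_{xc}({\bf q},{\bf G},{\bf G}')=\sum_{i,j=1}^N
\Big[u_i({\bf G})J_{ij}u_j^*({\bf G}')
-W_i({\bf G})(M^{-1})_{ij}W_j^*({\bf G}')\Big].
\nonumber
\end{equation}
The second term has the algebraic form of a separable pseudopotential \cite{KB}.
It removes the restoring forces on ${\cal S}$, and the first term supplies new
ones. Only $J$ will depend on the target.

To find the spectrum, note that
\begin{equation}
A\Psi=UJ,\qquad
\langle\xi|A|\xi\rangle=\langle\xi'|A_1|\xi'\rangle
+\langle U^\dagger\xi|J|U^\dagger\xi\rangle\ge\|D\xi'\|^2 ,
\label{two}
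\end{equation}
where $\xi'=\xi-\Psi M^{-1}W^\dagger\xi$. The second relation shows that the
kernel is stable. Since $Z^\dagger\xi=Z^\dagger\xi'$, it also gives
\begin{equation}
ZZ^\dagger\le\gamma^2A,\qquad\gamma=\|D^{-1}Z\| .
\label{ZZ}
\end{equation}
The first relation can be written as $(A-z)\Psi=U(J-z)+zZ$. With $R=(A-z)^{-1}$
and $g=(J-z)^{-1}$ this becomes $RU=\Psi g-zRZg$, and its adjoint at $z^*$ is
$U^\dagger R=g\Psi^\dagger-zgZ^\dagger R$. Combining the two, we obtain the exact
identity
\begin{equation}
U^\dagger RU=g+z^2\,g\,Z^\dagger RZ\,g .
\label{exact}
\end{equation}
Let $\eta=\im\omega>0$ be the broadening. For $s\ge0$, both factors
$|\sqrt s\pm\omega|$ are at least $\eta$, and one is at least $|\omega|$. Thus
$|s-z|\ge\eta|\omega|$. The same argument for $1/s$ and $1/\omega^*$ gives
$s/|s-z|\le|\omega|/\eta$. Hence $\|g\|\le1/(\eta|\omega|)$ and, by
Eq.~(\ref{ZZ}), $\|Z^\dagger RZ\|\le\gamma^2|\omega|/\eta$. The $(1,1)$ element of
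Eq.~(\ref{exact}) now yields
\begin{equation}
\big|\langle e|R|e\rangle-g_{11}\big|\le\gamma^2\,|\omega|^3/\eta^3 .
\label{err1}
\end{equation}

To bound $\gamma$, take a unit vector $c$ and write $Uc=ax+w$. Since
$Uc+E_0w\in{\cal S}$, we have $Zc=\Pi_{\cal S}E_0w-E_0w$. The first term lies in
${\cal S}$, so it equals $a'e+w'+E_0w'$ with $\|w'\|\le C\|E_0w\|\le C/G_0$.
Therefore $Zc=a'e+\xi$, where $\xi=w'+E_0w'-E_0w$, and Eq.~(\ref{est}) gives
$\|D^{-1}\xi\|\le CG_0^{-3}$. Because $Zc$ is orthogonal to $e$, we also have
$|a'|=|\langle e|\xi\rangle|\le\|De\|\,\|D^{-1}\xi\|$, where $\|De\|$ is finite by
Eq.~(\ref{kohn}). Hence
\begin{equation}
\|Z\|\le C/G_0,\qquad\gamma\le C/G_0^3,
\label{gamma}
\end{equation}
with constants independent of $N$.

It remains to choose $J$. Fix a window $|\omega|\le\omega_0$. If $\int d\mu<1$,
put the missing weight at $s=2\omega_0^2\exp(2N)$. In the window, this changes the
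integral in Eq.~(\ref{target}) by at most $\exp(-2N)/\omega_0^2$. Introduce
\begin{equation}
\cos\theta=\frac{\omega_0^2-s}{\omega_0^2+s},\qquad
\tau=\frac{\omega_0+i\omega}{\omega_0-i\omega}.
\nonumber
\end{equation}
The generating function of the Chebyshev polynomials gives
\begin{equation}
\frac1{s-\omega^2}=c_0(\omega)+\frac{2i\omega_0}{\omega(\omega_0-i\omega)^2}
\sum_{l\ge1}\tau^{l-1}\cos l\theta .
\label{cheb}
\end{equation}
The $N$-point Gauss rule of $\mu$ in the variable $\cos\theta$ has nodes
$0<s_j<\infty$ and weights $p_j\ge0$ that sum to one. It integrates $\cos l\theta$
exactly for $l\le2N-1$ \cite{Gauss}. Let $J$ have the eigenvalues $s_j$, with
eigenvectors whose first components are $\sqrt{p_j}$, so that
$g_{11}=\sum_jp_j/(s_j-z)$. For $l\ge2N$ the quadrature error of $\cos l\theta$ is
at most 2. Moreover,
$1-|\tau|\ge(1-|\tau|^2)/2=2\omega_0\eta/|\omega_0-i\omega|^2$. Summing
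Eq.~(\ref{cheb}) therefore gives
\begin{equation}
\Big|g_{11}-\int\frac{d\mu(s)}{s-z}\Big|\le\frac{2|\tau|^{2N-1}}{\eta|\omega|}.
\label{err2}
\end{equation}
Finally, $|\tau|^2=(1-\beta)/(1+\beta)\le\exp(-2\beta)$, where
$\beta=2\omega_0\eta/(\omega_0^2+|\omega|^2)\ge\eta/\omega_0$.

Adding the errors, we arrive at our main result. {\it For every target
(\ref{target}) without weight at $s=0$, every $\omega_0>0$, $N\ge1$ and
$G_0\ge G_*$, the kernel (\ref{kernel}) is static, real symmetric, stable and of
rank at most $2N$. For all $|\omega|\le\omega_0$ with $\eta=\im\omega>0$ it gives}
\begin{equation}
\big|\varepsilon_{\rm M}(\omega)-\varepsilon_{\rm t}(\omega)\big|\le
\omega_p^2\left[\frac{3}{\eta|\omega|}
\exp\Big(-\frac{(2N-1)\eta}{\omega_0}\Big)
+\frac{C}{G_0^6}\,\frac{|\omega|^3}{\eta^3}\right],
\label{main}
\end{equation}
{\it where $C$ and $G_*$ depend only on the KS ground state.} Weight at $s=0$ is
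reached by a further limit. The limits of the spectra of stable static kernels are
thus exactly the functions (\ref{target}). The KS band structure imposes no
restriction beyond the value of $\omega_p$.

The rank needed is of order $\omega_0/\eta$ times the logarithm of the inverse
error. It does not involve the number of bands or ${\bf k}$ points, whereas the
inversion in Ref.~\cite{RORO} needs at least one plane wave per transition. A
target that consists of $N$ lines and exhausts the sum rule has no quadrature
error, so rank $2N$ suffices. This is optimal up to a factor of two. Indeed
$A_1\ge\Delta^2$, and by the min-max principle a kernel of rank $r$ places at most
$r$ lines below $\Delta$.

Equation (\ref{main}) covers any prescribed number of members of a Rydberg series,
with their strengths and with the continuum above them. It also covers an
absorption edge above the KS gap. This is compatible with Weyl's theorem, by which
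a kernel of finite rank leaves the essential spectrum of $A_1$ unchanged. The KS
continuum is still present, but its oscillator strength tends to zero wherever the
target is transparent. The case $N=1$ shows this without any error, since then
$Z=0$. With $V_{\rm H}$ the Hartree potential we have
$\bar v\,x=-\partial_xV_{\rm H}$, and with $V'=V-V_{\rm H}$,
\begin{equation}
f_{xc}=\frac{\omega_1^2}{\bar n}|x\rangle\langle x|
-\frac{|\partial_xV'\rangle\langle\partial_xV'|}{\cav{n\,\partial_x^2V'}}
\qquad\text{gives}\qquad
\varepsilon_{\rm M}=1+\frac{\omega_p^2}{\omega_1^2-\omega^2}
\end{equation}
for every $\omega_1$, even one deep inside the KS continuum.

The long-range behavior of the kernel is also instructive. The $W_j$ are periodic,
so the head of Eq.~(\ref{kernel}) is $\sum_{ij}a_iJ_{ij}a_j/q^2$, where $a_j$ is
the slope of $u_j$. It diverges as found in Ref.~\cite{RORO}, but it is
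{\em repulsive}, even when excitons are bound far below the KS gap. Moreover, the
potential $y=e-WM^{-1}\Psi^\dagger e$ is orthogonal to ${\cal S}$. Adding
$t|y\rangle\langle y|$ with any $t\ge0$ preserves $A\Psi=UJ$ and Eq.~(\ref{ZZ}),
and hence Eq.~(\ref{main}). It raises the head by $t/(\bar nq^2)$. A spectrum
known to finite accuracy can therefore fix $\alpha$ only after the wings and body
of the kernel have been restricted. This extends the non-uniqueness observed in
Refs.~\cite{SOR,YLU} to every spectrum.

We now turn from the head of $\bar\chi$ to the whole matrix $P(z)$. Here we take
$\im z>0$ and admit all static kernels, stable or not. For an operator, $\im P$
means $(P-P^\dagger)/2i$. We first need the frequency dependence of the inverse KS
response.

Extend $E_z$ to ${\cal U}$ by $E_zx=(A_0-z)^{-1}x-x$, and let
$\Gamma(ax+w)=ax+\Lambda^{-2}w$. Then $(A_0-z)^{-1}=(1+E_z)\Gamma$ on ${\cal U}$.
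By Eq.~(\ref{est}), $E_z$ is a norm limit of operators of finite rank, so it is
compact. The operators $\Gamma$ and $P_0(z)=(1+\Pi E_z)\Gamma$ are compact as
well. For $\im z>0$ or $z=0$ we have $\langle u|P_0(z)|u\rangle\ne0$ for all
$u\ne0$, so the range of $P_0(z)$ is dense. The Fredholm alternative then makes
$1+\Pi E_z$ invertible, and
\begin{equation}
(A_0-z)^{-1}u=T_zP_0(z)u,\qquad T_z=(1+E_z)(1+\Pi E_z)^{-1}.
\label{T}
\end{equation}
The bounded operator $T_z$ reconstructs a driven KS state from its density. It
obeys $\Pi T_z=1$, and so $T_z^\dagger T_z\ge1$.

Let $F(z)=zT_0^\dagger T_z$, which is bounded and analytic. The resolvent identity
and Eq.~(\ref{T}) give $[1-P_0(0)F]P_0(z)=P_0(0)$. The bracket has dense range and
is again invertible, so
\begin{equation}
P_0(z)=[1-P_0(0)F]^{-1}P_0(0)=P_0(0)[1-FP_0(0)]^{-1}.
\label{P0}
\end{equation}
Thus $P_0(z)$ and $P_0(0)$ have the same range, and
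\begin{equation}
P_0(z)^{-1}=P_0(0)^{-1}-F(z),\qquad \im F(z)=(\im z)\,T_z^\dagger T_z\ge\im z .
\label{F}
\end{equation}
The second relation follows from the first and from
$\im\langle u|P_0|u\rangle=\im z\,\|T_zP_0u\|^2$.

For a static kernel, the state $\psi=(A-z)^{-1}u$ equals
$(A_0-z)^{-1}(u-K\psi)$, and hence $\psi=T_zPu$. From
$\im\langle u|P|u\rangle=\im z\,\|\psi\|^2$ we get $\im P=P^\dagger(\im F)P$. A
norm cannot increase in a weak limit, so every limit of such responses satisfies
\begin{equation}
\im P(z)\ge P(z)^\dagger\,[\im F(z)]\,P(z).
\label{crit}
\end{equation}
Our second result is that this condition is also sufficient. {\it A family of
bounded operators $P(z)$ on ${\cal U}$, analytic for $\im z>0$, is a limit of
responses of static kernels, for all matrix elements and all such $z$, if and only
if it satisfies Eq.~(\ref{crit}).} When $P$ derives from a dynamical kernel,
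Eq.~(\ref{crit}) reads $P^\dagger(\im f_{xc})P\le0$. Static kernels can thus
imitate any memory that adds damping to the KS system, and no other.

We prove sufficiency in three steps. The idea is to represent memory by auxiliary
oscillators, as in the Krein-Naimark theory of generalized resolvents \cite{DHMS},
and then to realize those oscillators as density waves of the crystal itself. This
reverses the conversion of nonlocality into frequency dependence described in
Ref.~\cite{GORT}.

First, we regularize $P^{-1}+F$. With $Y=1+FP$, Eq.~(\ref{crit}) says that
$\im\langle Pu|Yu\rangle\le0$. For $\delta>0$ it follows that
\begin{equation}
\|(P+i\delta Y)u\|^2\ge\|Pu\|^2+\delta^2\|Yu\|^2 .
\nonumber
\end{equation}
Since $u=Yu-FPu$, the operator $P+i\delta Y$ is bounded below. This holds
uniformly when $F$ is replaced by $tF$ with $0\le t\le1$. At $t=0$ the operator is
$P+i\delta$, which is invertible, so by continuity it is invertible at $t=1$. Then
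$H=Y(P+i\delta Y)^{-1}$ is bounded and analytic, with $\im H\le0$. By
Eq.~(\ref{F}), $\|(H-F)^{-1}\|\le1/\im z$. The identity
$(H-F)(P+i\delta Y)=1-i\delta FY$ now shows that $(H-F)^{-1}\to P$ as
$\delta\to0$.

Second, we pass to finite matrices. Let $\Pi_l$ project on the first $l$
eigenvectors of $P_0(0)$, and take the dynamical kernel
$K_l(z)=\Pi_l[H(z)-P_0(0)^{-1}]\Pi_l$. Because $\im K_l\le0$, its response obeys
$\|P_l\|\le1/\im z$. Equation (\ref{F}) gives $P_l(\Pi_lH-F)\varphi=\varphi$ for
$\varphi$ in the range of $\Pi_l$. Hence $P_l\to(H-F)^{-1}$ on a dense set, and
therefore on every vector. By the Nevanlinna representation \cite{Herglotz}, each
$K_l$ is in turn a limit of rational kernels
\begin{equation}
K(z)=K_\infty-B(J-z)^{-1}B^\dagger ,
\label{rat}
\end{equation}
and the responses converge with them. Here $K_\infty$ is Hermitian and of finite
rank, $J$ is a Hermitian $N\times N$ matrix, and the columns of $B$ lie in
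${\cal U}$.

Third, we make Eq.~(\ref{rat}) static. Construct $\Psi$, $U$, $W$ and $M$ as
before, but omit $e$ and use $A_0$ in place of $A_1$. Take
${\bf G}_j=(m+j){\bf b}$ for $j=1,\dots,N$, where ${\bf b}\ne0$ is a reciprocal
lattice vector, and put
\begin{equation}
K^{(m)}=K_\infty+BU^\dagger+UB^\dagger+UJU^\dagger-WM^{-1}W^\dagger .
\end{equation}
As $m\to\infty$, $\|U-\Psi\|\to0$ and the columns of both tend weakly to zero.
Also $W=(m^2{\bf b}^2/2)^2[\Psi+O(1/m)]$, so $WM^{-1}$ stays bounded.
Consequently $WM^{-1}W^\dagger\psi=WM^{-1}\Psi^\dagger A_0\psi\to0$ for any fixed
$\psi$ in the domain of $A_0$. Now let $\psi=[A_0+K(z)-z]^{-1}u$ and
$c=-(J-z)^{-1}B^\dagger\psi$. Using $(A_0-WM^{-1}W^\dagger)\Psi=0$, we find
\begin{align}
(A_0+K^{(m)}-z)(\psi+\Psi c)
&=\big[(A_0+K_\infty-z)\psi+Bc\big]+U\big[B^\dagger\psi+(J-z)c\big]+o(1)
\nonumber\\
&=u+o(1)
\end{align}
in norm. So $(A_0+K^{(m)}-z)^{-1}u=\psi+\Psi c+o(1)$, which tends weakly to
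$\psi$. All the responses used are analytic and bounded by $1/\im z$. Their
convergence is thus decided by countably many matrix elements and values of $z$,
and the successive limits can be merged into one sequence. This completes the
proof.

The criterion shows where memory is indispensable. Consider an insulator with
$P(z)=\int d\nu(s)/(s-z)$. The operator measure $\nu$ is positive, vanishes near
$s=0$, and obeys the $f$-sum rule $\int d\nu=1$. Suppose that below an energy
$\Omega$ it has only finitely many exciton lines, each of finite multiplicity.
Write
\begin{equation}
P(z)=P(0)^{1/2}Q(z)P(0)^{1/2},\qquad Q(z)=\int\frac{s}{s-z}\,d\tilde\nu(s),
\end{equation}
where $d\tilde\nu=P(0)^{-1/2}(d\nu/s)P(0)^{-1/2}$ is positive and of total weight
one. For ${\rm Re}\,z<\Omega^2$, the real part of $s/(s-z)$ has a positive lower
bound on $s\ge\Omega^2$. Away from the lines, $Q(z)$ is therefore an invertible
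operator plus one of finite rank. Since $Q(0)=1$, the analytic Fredholm theorem
\cite{RS} shows that $Q^{-1}$ is analytic near every real $z<\Omega^2$ outside a
closed countable set.

Assume that Eq.~(\ref{crit}) holds. As $P(0)^{1/2}$ has dense range, near each
such point
\begin{equation}
0\le P(0)^{1/2}(\im F)P(0)^{1/2}\le-\im Q^{-1}=O(\im z).
\end{equation}
Hence $F$ continues analytically through the real axis there, with Hermitian
values \cite{Herglotz}. By Eq.~(\ref{P0}) and the same theorem, $P_0$ is
meromorphic and Hermitian on these intervals. The KS spectral weight below
$\Omega$ is then carried by a countable set, and cannot contain a continuum. We
conclude that {\it if the KS response has an absorption continuum below $\Omega$,
no sequence of static kernels converges to the microscopic response matrix of the
interacting insulator.} When the continuum edge is raised, the need for frequency
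dependence anticipated in Ref.~\cite{RORO} is thus real for the full matrix,
although Eq.~(\ref{main}) reproduces its head to any accuracy.

These results concern what a kernel can represent, and they have limits. The
kernel (\ref{kernel}) takes moments of the target as input, as that of
Ref.~\cite{RORO} takes the BSE matrix, so it does not by itself predict a
spectrum. Its elements at the wave vectors ${\bf G}_j$ grow as $G_0^2$, and it is
not constrained to obey the zero-force theorem. For $N>1$ we prove arbitrary
accuracy at any positive broadening, and do not claim exact equality. Nonlocal
pseudopotentials and point nuclei lie outside our assumptions on $V$.

In conclusion, positivity and the $f$-sum rule are the only restrictions on the
optical spectra that stable static kernels can approach in an insulating crystal.
An explicit kernel achieves this in the complete basis, starting from KS energies
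and orbitals, with a rank logarithmic in the inverse error. The failure of present
static kernels for exciton series and optical gaps is therefore due to their
spatial form. A macroscopic spectrum of finite accuracy cannot establish that
$f_{xc}$ has memory. The microscopic response can, and it does so exactly when it
violates Eq.~(\ref{crit}).

\begin{thebibliography}{99}
\bibitem{overshoot} An approximate BSE spectrum may exceed the sum rule. No stable
static kernel can then reproduce it at all frequencies. By cutting off $\mu$, our
result still gives its absorption up to the energy at which the sum rule is
exhausted.
\end{thebibliography}

\end{document}
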